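\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\title[Real structures and the maximal compact]{A short proof of
Manin-Mumford for the maximal compact subgroup of a universal vectorial
extension of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14K12, 14L10 Secondary: 14P15, 12H05}

\begin{document}

\begin{abstract}
Jones and Schmidt proved a theorem of Manin-Mumford type for the maximal
compact subgroup of the universal vectorial extension of a product of
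elliptic curves. We give a short proof, which works for every complex
abelian variety. It consists of a single estimate for real points, applied
once to an abelian subvariety of the product of the abelian variety with its
complex conjugate, and once to the corresponding quotient. We prove the
estimate directly, by a differentiation argument of Ax.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Raynaud \cite{Raynaud} and Hindry \cite{Hindry}, which
settle the Manin-Mumford conjecture, the torsion points on a subvariety of a
complex commutative algebraic group are accounted for by finitely many
translates of algebraic subgroups. Corvaja, Masser and Zannier \cite{CMZ}
asked what remains of this when the torsion is replaced by its euclidean
closure, the maximal compact subgroup. They showed that in the universal
vectorial extension of an elliptic curve this subgroup meets each algebraic
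curve in a finite set. Jones and Schmidt \cite{JS} went on to treat products
of elliptic curves.

Throughout, varieties are identified with their sets of complex points. We
write $\E(A)$ for the universal vectorial extension of an abelian variety
$A$, and $C$ for the maximal compact subgroup of $\E(A)$.

\begin{thm}\label{main}
Suppose that $A$ is an abelian variety of dimension $g\geq1$ and that $V$ is
an algebraic subvariety of $\E(A)$ with $\dim V\leq g$. Then there are
finitely many points $t_1,\dots,t_N\in C$ and proper abelian subvarieties
$B_1,\dots,B_N$ of $A$ for which
\[
V\cap C\subset\bigcup_{i=1}^N\bigl(t_i+\E(B_i)\bigr).
\]
\end{thm}

When $A$ is a product of elliptic curves this is the main theorem of Jones
and Schmidt \cite[Theorem 1.1]{JS}. Our purpose is to simplify its proof,
and the extension to all $A$ comes at no cost. We obtain it from the
following inequality, in which $\Zar$ denotes Zariski closure.

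\begin{thm}\label{inequality}
Let $U$ be a connected real analytic submanifold of $C$, let $t\in U$, and
let $B$ be the smallest abelian subvariety of $A$ containing the projection
of $U-t$. Then $U\subset t+\E(B)$ and
\[
\dim\Zar(U)\geq\dim B+\tfrac12\dim_\R U.
\]
\end{thm}

Let us compare our argument with the one in \cite{JS}. Jones and Schmidt
pair $U$ with its complex conjugate, and so work over $A\times A^h$, where
$A^h$ is the conjugate of $A$. They apply the Ax-Schanuel theorem there, in
the form given by Bertrand \cite{Bertrand}. The difficulty is that the pair
may lie over a proper abelian subvariety of $A\times A^h$ which is not a
product. To handle this they sort the elliptic factors according to the
isogenies with their conjugates, and bound the transcendence degree of the
Betti coordinates through four lemmas on matrices over CM fields and the
relations these define. They conclude by an induction with three cases.

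We keep their idea of passing to $A\times A^h$. We also keep their
observation \cite[Section 5]{JS} that the relations defining the abelian
subvariety give functions common to $U$ and its conjugate. What we add is
that \emph{the subvariety and the quotient by it both have real structures
in which the image of $U$ consists of real points}. For real points there is
an easy lower bound for the dimension of the Zariski closure. Adding the two
bounds gives Theorem \ref{inequality}, with no isogeny decomposition, matrix
lemmas, induction or division into cases.

No transcendence theorem is assumed. The little that we need is Lemma
\ref{ax}, which is in substance due to Ax \cite{Ax1,Ax2} and which we prove
by his method. The step in which the two bounds are added is an instance of
the submodularity familiar from Hrushovski's predimensions; compare Kirby
\cite[Lemma 2.9]{Kirby}. We also mention that Pila and Tsimerman \cite{PT}
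have recently proved a related inequality for an analytic isomorphism
between two commutative algebraic groups. They assume that the relevant
subgroups of the product are themselves products, so the difficulty above
does not arise there.

Section \ref{extensions} collects standard facts on $\E(A)$. In Section
\ref{setting} we reduce both theorems to a proposition about analytic maps
into $A$. Section \ref{real} contains the bound for real points and Section
\ref{proof} the proof of the proposition. Some consequences are noted in
Section \ref{refinements}.

\section{Universal extensions and their compact subgroups}\label{extensions}

Let $A$ be an abelian variety of dimension $g$. The group $\E(A)$ is a
connected commutative algebraic group, with an exact sequence
\[
0\longrightarrow\G_a^g\longrightarrow\E(A)
\overset{\pi}{\longrightarrow}A\longrightarrow0.
\]
It is functorial in $A$ and compatible with products and with complex
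conjugation. We use its classical analytic description (see
\cite[Chapter I]{MM} or \cite[10.1.8]{Deligne}). The exponential map gives
an isomorphism of complex Lie groups
\begin{equation}\label{uniformization}
\E(A)\cong H_1(A,\C)/H_1(A,\Z),
\end{equation}
functorial in $A$, under which $\pi$ restricts to the usual isomorphism
$H_1(A,\R)/H_1(A,\Z)\to A$ of real Lie groups. For an elliptic curve this
amounts to the invertibility of the matrix of periods and quasiperiods,
which follows from Legendre's relation.

From \eqref{uniformization} we see that $\E(B)$ embeds in $\E(A)$ for each
abelian subvariety $B$, and that $C=H_1(A,\R)/H_1(A,\Z)$. In particular
\begin{equation}\label{realform}
T_c\,\E(A)=T_cC\oplus iT_cC\qquad(c\in C).
\end{equation}
Let $s:A\to C$ be the inverse of $\pi|_C$. It is an isomorphism of real
analytic groups, and we use the same letter whatever the abelian variety.
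Continuous homomorphisms take compact subgroups to compact subgroups. So $s$
is compatible with homomorphisms of abelian varieties, with products and
with complex conjugation.

Say that a subset of an algebraic group \emph{generates} the group if it
lies in no proper algebraic subgroup. We say the same of a map if its image
has this property.

\begin{lem}\label{generate}
If $S\subset A$ generates $A$, then $s(S)$ generates $\E(A)$.
\end{lem}

\begin{proof}
Let $H$ be an algebraic subgroup containing $s(S)$. Then $\pi(H)=A$, so
$\E(A)/H$ is a quotient of $\G_a^g$ and has no nontrivial compact subgroup.
Hence $C\subset H$, and \eqref{realform} gives $H=\E(A)$.
\end{proof}

\section{Setting for the proofs}\label{setting}

From now on $M$ is a connected real analytic manifold with a base point.
All maps from $M$ to an algebraic group are understood to be real analytic
and to send the base point to $0$. The smallest algebraic subgroup
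containing the image of such a map is then connected.

Let $\gamma$ be such a map and put $X=\Zar(\gamma(M))$. By analytic
continuation, the image of any nonempty open subset of $M$ is Zariski dense
in $X$. So the preimage of any nonempty Zariski open subset of $X$ is open
and dense in $M$. In particular $X$ is irreducible.

For a map $f$ from $M$ to an abelian variety, let $\rk f$ be the maximal
real rank of its differential, and put
\[
\td f=\dim\Zar\bigl(s(f(M))\bigr).
\]
This is the transcendence degree over $\C$ of the coordinates of $s\circ f$.
It does not change if we replace the target by an abelian subvariety
containing $f(M)$.

\begin{prop}\label{prop}
If $f:M\to A$ generates $A$, then
\[
2\td f\geq2\dim A+\rk f.
\]
\end{prop}

Theorem \ref{inequality} follows at once. Take $M=U$ with base point $t$,
and define $f:U\to B$ by $f(u)=\pi(u-t)$. Then $s(f(u))=u-t$. So
$U-t\subset s(B)\subset\E(B)$, while $\td f=\dim\Zar(U)$ and
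$\rk f=\dim_\R U$.

To deduce Theorem \ref{main} we may take $V$ to be closed. We use the
standard fact that a compact real analytic subset of a real analytic
manifold is a finite union of connected, locally closed, real analytic
submanifolds (see \cite[Section 2]{BM}). Write
$V\cap C=U_1\cup\dots\cup U_N$ in this way and pick $t_i\in U_i$. Theorem
\ref{inequality} gives $B_i$ with $U_i\subset t_i+\E(B_i)$. If $U_i$ is a
point then $B_i=0$. Otherwise
\begin{equation}\label{smaller}
\dim B_i<\dim\Zar(U_i)\leq\dim V\leq g.
\end{equation}
So every $B_i$ is proper. It remains to prove Proposition \ref{prop}.

\section{Transcendence degree of real points}\label{real}

Invariant forms will always be holomorphic $1$-forms. On a commutative group
they are closed.

\begin{lem}[Ax]\label{ax}
Let $G$ be a connected commutative algebraic group, suppose that
$\gamma:M\to G$ generates $G$, and put $X=\Zar(\gamma(M))$. Let
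$\omega_1,\dots,\omega_n$ be invariant forms on $G$, linearly independent
over $\C$, with $\gamma^*\omega_j=0$ for all $j$. Then their restrictions to
$X$ are linearly independent over $\C(X)$.
\end{lem}

\begin{proof}
Suppose not, and take the least $k$ for which there is a relation
\[
\omega_k=\sum_{j<k}h_j\omega_j\quad\text{on }X,\qquad h_j\in\C(X).
\]
Let $X^0\subset X$ be a nonempty smooth Zariski open set on which the $h_j$
are regular and $\omega_1,\dots,\omega_{k-1}$ are independent at each point.
Differentiating gives $\sum_{j<k}dh_j\wedge\omega_j=0$ on $X^0$. We contract
this with $\xi=d\gamma(v)$, where $v$ is any tangent vector at a point of
$\gamma^{-1}(X^0)$. Since $\omega_j(\xi)=0$, we get
$\sum_{j<k}dh_j(\xi)\,\omega_j=0$, and so $dh_j(\xi)=0$ for each $j$. Thus
$h_j\circ\gamma$ is constant on a nonempty open subset of $M$. The image of
this subset is Zariski dense in $X$, so $h_j$ is constant. Therefore
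$\omega=\omega_k-\sum_{j<k}h_j\omega_j$ is a nonzero invariant form whose
restriction to $X^0$ is zero.

Now $X$ is irreducible and contains $0$. So the closures of
$X,\ X+X,\ \dots$ increase until they reach an algebraic subgroup, which
must be $G$. Hence for some $m$ the addition map $\mu:(X^0)^m\to G$ is
dominant, and so is a submersion at some point. But
$\mu^*\omega=\sum_{l=1}^m\mathrm{pr}_l^*\omega=0$. So $\omega$ vanishes at a
point of $G$, which is impossible for a nonzero invariant form.
\end{proof}

By a \emph{real structure} on an abelian variety we mean an antiholomorphic
group automorphism $\sigma$ with $\sigma^2=\mathrm{id}$. Note that $-\sigma$
is then a real structure too.

\begin{lem}\label{realpoints}
Suppose that $f:M\to A$ generates $A$ and that its values are fixed by a
real structure $\sigma$ on $A$. Then
\[
\td f\geq\dim A+\rk f.
\]
\end{lem}

\begin{proof}
Put $g=\dim A$, $\gamma=s\circ f$ and $X=\Zar(\gamma(M))$. The fixed group
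$R$ of $\sigma$ has real dimension $g$, since multiplication by $i$
exchanges the two eigenspaces of $d\sigma$ on $T_0A$. As $\E(A)$ has complex
dimension $2g$, there are $g$ independent invariant forms
$\omega_1,\dots,\omega_g$ vanishing on the Lie algebra of $s(R)$. They
satisfy $\gamma^*\omega_j=0$, because $\gamma$ takes values in $s(R)$.

By Lemmas \ref{generate} and \ref{ax}, these forms are independent on $T_xX$
for all $x$ in a nonempty smooth Zariski open subset of $X$. The preimage of
this subset is dense in $M$, so it contains a point $p$ at which $df$ has
maximal rank. Put $x=\gamma(p)$. The space $d\gamma(T_pM)$ has real
dimension $\rk f$ and lies in $T_xC$, so by \eqref{realform} its complex
span has complex dimension $\rk f$. This span lies in the common kernel of
the $\omega_j$ on $T_xX$, which has dimension $\dim X-g$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{inequality}}\label{proof}

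\begin{proof}[Proof of Proposition \ref{prop}]
We write $X^h$ for the complex conjugate of a variety $X$, and use a bar for
the conjugation map $X\to X^h$ and for its inverse. The abelian variety
$P=A\times A^h$ has the real structure $\sigma(a,b)=(\bar b,\bar a)$, which
fixes the values of
\[
\varphi=(f,\bar f):M\to P.
\]
Let $B$ be the abelian subvariety generated by $\varphi$. Then $\sigma(B)$
is an abelian subvariety of the same dimension containing $\varphi(M)$, so
$\sigma(B)=B$. Since $\rk\varphi=\rk f$, Lemma \ref{realpoints} applied to
$B$ gives
\begin{equation}\label{sub}
\td\varphi\geq\dim B+\rk f.
\end{equation}

Next let $q:P\to P/B$ be the quotient map. As $q\circ\varphi=0$, we can put
\begin{equation}\label{psi}
\psi=q(f,0)=-q(0,\bar f):M\to P/B.
\end{equation}
This map generates $P/B$. Indeed, if an algebraic subgroup contains
$\psi(M)$, then its preimage in $P$ contains $f(M)\times\{0\}$ and
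$\{0\}\times\bar f(M)$, and so contains $A\times\{0\}$ and
$\{0\}\times A^h$. Moreover $\sigma$ descends to $P/B$, and
$\sigma\circ\psi=q(0,\bar f)=-\psi$. So the values of $\psi$ are fixed by
the real structure $-\sigma$, and Lemma \ref{realpoints} applied to $P/B$
gives
\begin{equation}\label{quotient}
\td\psi\geq2\dim A-\dim B.
\end{equation}

Finally we check that
\begin{equation}\label{fibre}
2\td f\geq\td\varphi+\td\psi.
\end{equation}
Let $X$, $Y$ and $Z$ be the Zariski closures of the images of $s\circ f$,
$s\circ\psi$ and $s\circ\varphi$. The closure of the image of
$s\circ\bar f$ is $X^h$, and $Z\subset X\times X^h$. Let
$\tilde q:\E(A)\times\E(A^h)\to\E(P/B)$ be the lift of $q$, and put
$\alpha(x)=\tilde q(x,0)$ and $\beta(x')=-\tilde q(0,x')$. Applying $s$ to
\eqref{psi} we find that
\[
\alpha\circ s\circ f=s\circ\psi=\beta\circ s\circ\bar f.
\]
So $\alpha:X\to Y$ and $\beta:X^h\to Y$ are dominant, and they induce one
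and the same dominant map $Z\to Y$. Each fibre of this last map lies in the
product of the corresponding fibres in $X$ and $X^h$. Over a general point
of $Y$ we therefore have
\[
\dim Z-\dim Y\leq2(\dim X-\dim Y),
\]
which is \eqref{fibre}.

Inserting \eqref{sub} and \eqref{quotient} in \eqref{fibre} gives
$2\td f\geq2\dim A+\rk f$.
\end{proof}

By Section \ref{setting}, this proves Theorems \ref{main} and
\ref{inequality}.

\section{Refinements of Theorem \ref{main} and effectivity}\label{refinements}

The bound in Theorem \ref{inequality} is sharp. Let $W\subset A$ be an
irreducible subvariety lying in no translate of a proper abelian subvariety,
and let $U$ be the image under $s$ of its smooth locus. Then $U$ has real
dimension $2\dim W$ and lies in $\pi^{-1}(W)$, which has dimension
$g+\dim W$. So equality holds.

The inequalities \eqref{smaller} say a little more than Theorem \ref{main}:
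whenever $U_i$ is not a point we have $0<\dim B_i<\dim V$. So under the
hypotheses of that theorem $V\cap C$ is finite if $V$ is a curve or if $A$
is simple. If $V$ is a closed irreducible surface and $V\cap C$ is infinite,
then for some $i$ we have $\dim B_i=1$ and $\dim\Zar(U_i)=2$, whence
$V=t_i+\E(B_i)$. This extends \cite[Theorem 6.1]{JS} to all abelian
varieties. The same goes for \cite[Theorem 1.2]{JS}, by the deduction given
there, which we recall.

\begin{thm}
Let $G$ be an extension of a nonzero abelian variety $A$ by $\G_a^l$ on which
every regular function is constant, and let $C_G$ be its maximal compact
subgroup. If $V\subset G$ is a subvariety with $\dim V\leq l$, then
$V\cap C_G$ is covered by finitely many translates of subgroups of $G$ that
are vectorial extensions of proper abelian subvarieties of $A$.
\end{thm}

\begin{proof}
The universal property gives a homomorphism $\rho:\E(A)\to G$ over $A$. Its
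cokernel is a vector group, and so is trivial by the assumption on $G$. Thus
$\dim\ker\rho=\dim A-l$ and $\dim\rho^{-1}(V)\leq\dim A$. Also
$\rho(C)=C_G$, because $C_G$ injects into $A$ and its subgroup $\rho(C)$
maps onto $A$. Now apply Theorem \ref{main} to $\rho^{-1}(V)$ and take
images under $\rho$.
\end{proof}

As in \cite{JS}, the proof shows that $N$ in Theorem \ref{main} can be taken
to be the number of pieces in any decomposition of $V\cap C$ into connected
real analytic submanifolds. For products of elliptic curves, Jones and
Schmidt bound this number effectively in terms of $g$ and the degree of $V$,
by a separate argument with pfaffian functions \cite[Section 6]{JS}. That
count combines with the present proof just as it does with theirs. We have
not simplified it, and we claim no effective bound for other abelian
varieties.

\end{document}
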